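\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\B{\mathscr B}
\def\LL{\mathscr L}
\def\cS{\mathcal S}
\def\J{\mathbf J}
\def\K{\mathbf K}
\def\ord{\operatorname{ord}}
\def\ini{\operatorname{in}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\subjclass[2020]{Primary 32S05; Secondary 13H15}

\begin{document}

\title[{\L}ojasiewicz exponents of arbitrary families of ideals]
{{\L}ojasiewicz exponents of arbitrary families of ideals and the defect of a Newton filtration}
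\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the {\L}ojasiewicz exponent of any $n$-tuple of ideals of $\O_n$ of finite Rees mixed multiplicity in terms of that multiplicity and a fixed Newton filtration, and we determine all the cases of equality by conditions on initial forms. This removes the non-degeneracy hypothesis from a theorem of Bivi\`a-Ausina and Encinas and replaces their linkage condition by a necessary and sufficient one. We also give an exact formula for the exponent of every such $n$-tuple of monomial ideals. The same methods show that the {\L}ojasiewicz exponent of a finite map germ is subadditive under arbitrary deformations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O_n$, $n\geq 2$, denote the local ring of holomorphic germs at $0\in\C^n$ and let $m$ be its maximal ideal. Consider a finite map germ $g:(\C^n,0)\to(\C^n,0)$ and a proper non-zero ideal $I=\langle h_1,\dots,h_l\rangle$ of $\O_n$. The {\it {\L}ojasiewicz exponent} $\LL_I(g)$ is the least $\alpha$ for which an inequality
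$$
\max_j|h_j(x)|^\alpha\leq C\Vert g(x)\Vert
$$
holds near the origin. One writes $\LL_0$ for $\LL_m$. Lejeune-Jalabert and Teissier \cite{LT} described this number by means of arcs and of integral closures. For a gradient map $\nabla f$ it gives the degree of $C^0$-determinacy of $f$ \cite{Teissier}.

Bivi\`a-Ausina \cite{B2008,B2009} and Bivi\`a-Ausina and Encinas \cite{BE2011,BE} extended the multiplicity $e(g)$ and the exponent $\LL_I(g)$ to $n$-tuples of ideals $\J=(J_1,\dots,J_n)$. The resulting numbers are the Rees mixed multiplicity $\sigma(\J)$ and, when this is finite, the exponent $\LL_I(\J)$.

Let $\Gamma_+\subseteq\R^n_+$ be a convenient Newton polyhedron, $\nu_\Gamma$ its Newton filtration and $e_\Gamma$ the multiplicity of this filtration (see Section \ref{newton}). Put $r_i=\nu_\Gamma(J_i)$. We call the non-negative number
$$
\delta=\sigma(\J)-r_1\cdots r_n\,e_\Gamma
$$
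the {\it defect}. The family $\J$ is {\it non-degenerate on $\Gamma_+$} when $\delta=0$. The main result of \cite{BE} (Theorem 3.11 there) says that in this case
\begin{equation}\label{BEbound}
\LL_I(\J)\leq\frac{\max_i r_i}{\nu_\Gamma(I)}.
\end{equation}
It also gives equality when $(I;\J)$ is {\it $\Gamma_+$-linked}, which means that the family stays non-degenerate after some $J_i$ of maximal degree is replaced by $I$. Linkage is not necessary for equality, and for $I=m$ it cannot occur if some compact facet of $\Gamma_+$ has no vertex on a coordinate axis \cite[Example 3.13 and Remark 3.16]{BE}.

The problem that motivated \cite{BE}, the computation of $\LL_0(\nabla f)$ for semi-weighted homogeneous $f$, was solved by Brzostowski \cite{Brz}, extending \cite{KOP}. Families formed by repeating two ideals were studied in \cite{BF,B2019}, and H\`a \cite{Ha} has developed valuative formulas for the exponent of a pair of filtrations. For degenerate maps, the closest earlier result is the inequality
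\begin{equation}\label{Plbound}
\LL_0(g)\leq\max_i\ord(g_i)+e(g)-\prod_i\ord(g_i)
\end{equation}
of Ch\k{a}dzy\'nski \cite{Ch} (for $n=2$) and P{\l}oski (see \cite{P1988}), which concerns the filtration by the powers of $m$.

In this article we prove (Theorem \ref{main}) that every $\J$ with $\sigma(\J)<\infty$ satisfies
\begin{equation}\label{newbound}
\LL_I(\J)\leq\frac{\max_i r_i}{\nu_\Gamma(I)}+\frac{\delta}{\ord(I)},
\end{equation}
where $\ord(I)$ is the largest $k$ with $I\subseteq m^k$. This contains both (\ref{BEbound}) and (\ref{Plbound}). The coefficient of $\delta$ is optimal for every $\Gamma_+$ and every $I$. Moreover, for each value of $\delta$, we give a necessary and sufficient condition on initial forms for equality in (\ref{newbound}).

We then turn to the exact value when the bound need not be attained. For monomial ideals $K_1,\dots,K_n$, the setting of \cite{B2009}, we show (Theorem \ref{formula}) that
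$$
\LL_I(K_1,\dots,K_n)=\max_w\frac{\max_i d_w(K_i)}{d_w(I)},
$$
where $d_w$ is the weighted order and $w$ runs over an explicit finite set of weights. Neither non-degeneracy nor linkage is assumed. No formula in terms of Newton polyhedra can cover all families, not even all non-degenerate ones (Example \ref{counter}).

The paper is arranged in the following way. In Section \ref{arcs} we express $\LL_I(\J)$ by means of arcs and compare the exponents of nested families. The basic tool is the characteristic polynomial, used as in the work of P{\l}oski \cite{P1988,P2011}. Section \ref{newton} contains the main theorem and Section \ref{monomial} treats monomial ideals. In Section \ref{applications} we consider gradient maps, and we extend the semicontinuity theorem of \cite{P2011} to deformations in which the multiplicity is not constant.

\section{The {\L}ojasiewicz exponent of a set of ideals and analytic arcs}\label{arcs}

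Throughout, $I$ is a proper non-zero ideal of $\O_n$. For $g=(g_1,\dots,g_n)$ with $g_i\in m$, we denote by $e(g)$ the colength of $\langle g_1,\dots,g_n\rangle$. An {\it arc} is a non-constant analytic germ $\gamma:(\C,0)\to(\C^n,0)$. We put $v_\gamma(h)=\ord(h\circ\gamma)$, and we extend $v_\gamma$ to ideals and maps by taking minima. Note that $v_\gamma(I)\geq\ord(I)$. If $g$ is finite, then by \cite{LT}
$$
\LL_I(g)=\sup_\gamma\frac{v_\gamma(g)}{v_\gamma(I)}.
$$
In particular, $\LL_I(g)$ is the maximum of the numbers $\LL_h(g)=\LL_{\langle h\rangle}(g)$, where $h$ runs over a system of non-zero generators of $I$.

Let $g$ be finite, $e=e(g)$ and $0\neq h\in m$. The {\it characteristic polynomial} of $h$ with respect to $g$ is
$$
P(y,T)=\prod_{x\in g^{-1}(y)}(T-h(x))=T^e+\sum_{j=1}^e a_j(y)T^{e-j},
$$
where points are counted with multiplicity. It is also the characteristic polynomial of multiplication by $h$ on the free $\C\{g\}$-module $\O_n$, and $P(g,h)=0$. The next lemma is essentially due to P{\l}oski \cite{P1988}.

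\begin{lem}\label{ploski}
We have $\LL_h(g)=\max_j j/\ord(a_j)$. If $L\subseteq\C^n$ is a general line through $0$, then $\LL_h(g)=v_\gamma(g)/v_\gamma(h)$ for some branch $\gamma$ of $g^{-1}(L)$, and no branch of $g^{-1}(L)$ lies in a coordinate hyperplane.
\end{lem}

\begin{proof}
Let $\lambda=\max_j j/\ord(a_j)$. For any arc, $P(g,h)=0$ gives $jv_\gamma(h)\geq\ord(a_j)v_\gamma(g)$ for some $j$. Hence $\LL_h(g)\leq\lambda$. For general $c\in\C^n$ we have $\ord_t a_j(tc)=\ord(a_j)$ for all $j$, so $P(tc,T)$ has a Puiseux root of order $1/\lambda$. This root is the restriction of $h$ to a branch of $g^{-1}(\C c)$. Finally, a general line is not contained in the hypersurface $g(\{x_1\cdots x_n=0\})$.
\end{proof}

Let $\J=(J_1,\dots,J_n)$ be a family of proper ideals. Its {\it Rees mixed multiplicity} $\sigma(\J)$ is the supremum over $r$ of the mixed multiplicities $e(J_1+m^r,\dots,J_n+m^r)$. We only need the following description of it (see \cite{B2008} and \cite[Proposition 2.2 and Lemma 2.3]{BE}):
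$$
\sigma(\J)=\min\{e(g):g\in J_1\oplus\cdots\oplus J_n\},
$$
and the minimum is attained by all {\it sufficiently general} $g$. This means that the $g_i$ are $\C$-linear combinations of fixed generators of the $J_i$, with coefficients in a suitable non-empty Zariski-open set.

We always assume that $\sigma(\J)<\infty$, and we denote by $\cS(\J)$ the set of all $g$ attaining the minimum. We write $g^s=(g_1^s,\dots,g_n^s)$, and we define $\J^s$ and $\J^s+I^r$ componentwise. The {\it {\L}ojasiewicz exponent of $\J$ with respect to $I$} \cite[Definition 2.9]{BE} is
$$
\LL_I(\J)=\inf\Big\{\frac rs:\ r,s\in\Z_{\geq1},\ \sigma(\J^s+I^r)=\sigma(\J^s)\Big\}.
$$

For $g\in J_1\oplus\cdots\oplus J_n$ and an arc $\gamma$, let
$$
\theta_\gamma(g,\J)=\min\{v_\gamma(J_i):\ v_\gamma(g_i)=v_\gamma(J_i)\},
$$
with $\min\emptyset=\infty$. Clearly $\theta_\gamma(g,\J)\geq v_\gamma(g)$.

Choose generators $b_{ij}$ of $J_i$ whose $\C$-span contains $g_i$. Consider the deformation $G(u,x)=G_u(x)$ of $g$ with components $g_i+\sum_j u_{ij}b_{ij}$. Then
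\begin{equation}\label{lift}
\theta_\gamma(g,\J)=\max\big\{\ord_t G(u(t),\gamma(t)):\ u(t)\text{ analytic},\ u(0)=0\big\}.
\end{equation}
Indeed, if $v_\gamma(g_i)=v_\gamma(J_i)$, then the $i$-th component has order $v_\gamma(J_i)$ for every such $u(t)$. Otherwise $v_\gamma(g_i)>v_\gamma(b_{ij})$ for some $j$. In that case we make the $i$-th component vanish by taking $u_{ij}=-(g_i\circ\gamma)/(b_{ij}\circ\gamma)$ and $u_{ij'}=0$ for $j'\neq j$.

The following lemma is a version of the valuative and numerical criteria for joint reductions (compare \cite{RS,Sw}).

\begin{lem}\label{criterion}
An element $g\in J_1\oplus\cdots\oplus J_n$ belongs to $\cS(\J)$ if and only if $\theta_\gamma(g,\J)<\infty$ for every arc $\gamma$.
\end{lem}

\begin{proof}
Each of the two conditions implies that $g$ is finite. By (\ref{lift}) and the curve selection lemma, the second condition says that the germ $G^{-1}(0)$ equals $\{x=0\}$. By conservation of number, this means that $e(G_u)=e(g)$ for all small $u$. Now $\sigma(\J)\leq e(G_u)\leq e(g)$ for small $u$, with equality on the left for general $u$. So the condition is equivalent to $e(g)=\sigma(\J)$.
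\end{proof}

\begin{thm}\label{valuative}
Let $g\in\cS(\J)$.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{sup}
\LL_I(\J)=\sup_\gamma\frac{\theta_\gamma(g,\J)}{v_\gamma(I)},
\end{equation}
and $\sigma(\J^s+I^r)=s^n\sigma(\J)$ if and only if $r/s\geq\LL_I(\J)$.
\item[(b)] We have $\LL_I(g)\leq\LL_I(\J)$, with equality if and only if the supremum in \textnormal{(\ref{sup})} is attained.
\item[(c)] If $g$ is sufficiently general, then $\LL_I(g)=\LL_I(\J)$. In particular, $\LL_I(\J)$ is a positive rational number.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sigma=\sigma(\J)$. Lemma \ref{criterion} gives $g^s\in\cS(\J^s)$, so $\sigma(\J^s)=s^n\sigma$. Thus $\sigma(\J^s+I^r)=\sigma(\J^s)$ if and only if $g^s\in\cS(\J^s+I^r)$. By the same lemma, this holds if and only if for each arc there is an $i$ with
$$
sv_\gamma(g_i)=\min\{sv_\gamma(J_i),\,rv_\gamma(I)\}<\infty.
$$
Equivalently, $s\theta_\gamma(g,\J)\leq rv_\gamma(I)$ for each arc. This proves (a).

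The inequality in (b) follows from $v_\gamma(g)\leq\theta_\gamma(g,\J)$. If it is an equality, then an arc computing $\LL_I(g)$, which exists by Lemma \ref{ploski}, attains the supremum.

Let $h$ run over a finite system of non-zero generators of $I$, and let
$$
P_h(u,y,T)=T^\sigma+\sum_{j,\alpha}a_{h,j,\alpha}(u)\,y^\alpha T^{\sigma-j}
$$
be the characteristic polynomial of $h$ with respect to $(u,x)\mapsto(u,G(u,x))$. For small $u$ we have $G_u\in\cS(\J)$, and the origin is the only zero of $G_u$ in a fixed neighbourhood. So $P_h(u,\cdot,\cdot)$ is the characteristic polynomial of $h$ with respect to the germ $G_u$. Let $\lambda$ be the maximum of $j/|\alpha|$ over all $h,j,\alpha$ with $a_{h,j,\alpha}\not\equiv0$. By Lemma \ref{ploski}, $\LL_I(G_{u_0})=\lambda$ for some small $u_0$. Hence $\lambda\leq\LL_I(\J)$.

Given an arc with $v_\gamma(I)<\infty$, choose $h$ with $v_\gamma(h)=v_\gamma(I)$, and choose $u(t)$ attaining the maximum in (\ref{lift}). Restricting the identity $P_h(u,G,h)=0$ to $(u(t),\gamma(t))$, we find $j$ and $\alpha$ such that
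\begin{equation}\label{term}
\ord_t a_{h,j,\alpha}(u(t))+|\alpha|\,\theta_\gamma(g,\J)\leq jv_\gamma(I).
\end{equation}
Therefore $\theta_\gamma(g,\J)/v_\gamma(I)\leq j/|\alpha|\leq\lambda$, and so $\lambda=\LL_I(\J)$. If $\gamma$ attains the supremum, then (\ref{term}) forces $j/|\alpha|=\lambda$ and $a_{h,j,\alpha}(0)\neq0$. Then $\LL_I(g)=\lambda$ by Lemma \ref{ploski}. This proves (b).

For (c), fix generators $b_{ij}$ and start from some $g\in\cS(\J)$ in their span. We must show that $\LL_I(G_u)=\lambda$ on a non-empty Zariski-open set. Choose $r/s<\lambda$ such that the open interval $(r/s,\lambda)$ contains no fraction with numerator at most $\sigma$. Part (a), applied to principal ideals, shows the following: if $e(G_u)=\sigma$, then $\LL_I(G_u)>r/s$ if and only if $e(G_u^s+b)<s^n\sigma$ for some $b\in I^r\oplus\cdots\oplus I^r$. Fix such a $b$ for $u_0$. The conditions $e(G_u)\leq\sigma$ and $e(G_u^s+b)<s^n\sigma$ are rank conditions on finite jets, so they define a Zariski-open neighbourhood of $u_0$. On it we have $r/s<\LL_I(G_u)\leq\lambda$, and Lemma \ref{ploski} gives $\LL_I(G_u)=\lambda$.
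\end{proof}

Let $g\in\cS(\J)$ and $c\in\C^{n-1}$. We put
$$
f^c=(g_1-c_1g_n,\dots,g_{n-1}-c_{n-1}g_n).
$$
The curve $f^c=0$ is the preimage under $g$ of the line spanned by $(c,1)$. Let $\gamma$ run over its primitively parametrized branches, and let $n_\gamma\geq1$ be the multiplicity of $\gamma$ in the cycle defined by $f^c$. Then $v_\gamma(g)=v_\gamma(g_n)$, and $e(f^c,b)=\sum_\gamma n_\gamma v_\gamma(b)$ for all $b\in m$. In particular $\sum_\gamma n_\gamma v_\gamma(g)=\sigma(\J)$.

Let $h\in I$ and $r,s\geq1$. For all but finitely many $a\in\C$, the function $g_n^s+ah^r$ has order $\min\{sv_\gamma(g),rv_\gamma(h)\}$ on every branch. Whenever it does,
\begin{equation}\label{count}
\frac1s\,e(f^c,g_n^s+ah^r)=\sigma(\J)-\sum_\gamma n_\gamma\max\Big\{0,\ v_\gamma(g)-\frac rs\,v_\gamma(h)\Big\}.
\end{equation}

\begin{prop}\label{key}
For all $r,s\geq1$ we have
$$
\LL_I(\J)\leq\frac rs+\frac1{\ord(I)}\Big(\sigma(\J)-\frac{\sigma(\J^s+I^r)}{s^n}\Big).
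$$
\end{prop}

\begin{proof}
The expression in parentheses is non-negative, so we may assume that $\varepsilon=\LL_I(\J)-r/s>0$. By Theorem \ref{valuative} there are $g\in\cS(\J)$ and $h\in I$ with $\LL_h(g)=\LL_I(\J)$. For general $c$, some branch of $f^c=0$ computes $\LL_h(g)$. It contributes $n_\gamma v_\gamma(h)\varepsilon\geq\ord(I)\varepsilon$ to the sum in (\ref{count}). Hence, for general $a$,
$$
e(f^c,g_n^s+ah^r)\leq s\big(\sigma(\J)-\ord(I)\varepsilon\big).
$$
Choose $c$ and $a$ so that this holds for all $s^{n-1}$ vectors $(\zeta_1c_1,\dots,\zeta_{n-1}c_{n-1})$ with $\zeta_i^s=1$. Adding these inequalities gives
$$
e\big(g_1^s-c_1^sg_n^s,\dots,g_{n-1}^s-c_{n-1}^sg_n^s,\ g_n^s+ah^r\big)\leq s^n\big(\sigma(\J)-\ord(I)\varepsilon\big).
$$
With $c_n=1$, the ideal on the left is generated by the elements $g_i^s+ac_i^sh^r\in J_i^s+I^r$. So its colength is at least $\sigma(\J^s+I^r)$.
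\end{proof}

When $\sigma(\J)=\sigma(\K)$, the next result reduces to \cite[Proposition 2.11]{BE} for the ring $\O_n$.

\begin{cor}\label{compare}
Let $\K=(K_1,\dots,K_n)$ be a family of proper ideals with $J_i\subseteq K_i$ for all $i$. Then
$$
\LL_I(\J)\leq\LL_I(\K)+\frac{\sigma(\J)-\sigma(\K)}{\ord(I)}.
$$
\end{cor}

\begin{proof}
Write $\LL_I(\K)=r/s$. By Theorem \ref{valuative} we have $\sigma(\J^s+I^r)\geq\sigma(\K^s+I^r)=s^n\sigma(\K)$. Now apply Proposition \ref{key}.
\end{proof}

\section{Newton filtrations and the defect}\label{newton}

We fix a convenient Newton polyhedron $\Gamma_+\subseteq\R^n_+$, that is, one meeting every coordinate axis and not containing $0$. As in \cite[Section 3]{BE}, its filtrating map $\phi:\R^n_+\to\R_+$ is positively homogeneous and takes a constant value $M\in\Z_{\geq1}$ on the compact faces. The number $M$ is chosen so that $\phi$ is a minimum of finitely many linear forms with positive integer coefficients.

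Let $\nu_\Gamma(b)$ be the minimum of $\phi$ on the support of $b\in\O_n$, and let $\B_d=\{b:\nu_\Gamma(b)\geq d\}$. For $d\geq1$, the ideal $\B_d$ consists of the germs with support in $\frac dM\Gamma_+$. For an ideal $J$ we put $\nu_\Gamma(J)=\max\{d:J\subseteq\B_d\}$. We also set
$$
e_\Gamma=\frac{n!\,\mathrm{vol}(\R^n_+\smallsetminus\Gamma_+)}{M^n},\qquad
R=\bigoplus_{d\geq0}R_d,\quad R_d=\B_d/\B_{d+1}.
$$
If $b\in\B_d$ and $\Delta$ is a compact face of $\Gamma_+$, then $b_{d,\Delta}$ denotes the sum of the terms of $b$ with exponent in $\frac dM\Delta$.

We use two known facts.

\begin{enumerate}
\item[(F1)] {\it If $b_i\in\B_{d_i}$ with $d_i\geq1$, then $e(b_1,\dots,b_n)\geq d_1\cdots d_n\,e_\Gamma$. Equality holds if and only if the classes $\bar b_i\in R_{d_i}$ form a system of parameters of $R$.}

This is \cite[Theorem 3.3]{BFS}; see also \cite[Propositions 3.2 and 3.5]{BE}. The condition is stated there in the rings of the cones over the compact facets, which correspond to the irreducible components of $\operatorname{Spec}R$.

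\item[(F2)] {\it $R$ is a finitely generated Cohen--Macaulay algebra of dimension $n$.}

Indeed, the ring of the normal semigroup $\{(k,d)\in\Z^n_+\times\Z:d\leq\phi(k)\}$ is a Cohen--Macaulay domain by Hochster's theorem \cite{Ho}, and $R$ is its quotient by the monomial with exponent $(0,-1)$.
\end{enumerate}

Let $r_1,\dots,r_n$ be positive integers with $J_i\subseteq\B_{r_i}$, for instance $r_i=\nu_\Gamma(J_i)$. In this section we put
$$
p=\max\{r_1,\dots,r_n\},\qquad q=\nu_\Gamma(I),\qquad\delta=\sigma(\J)-r_1\cdots r_n\,e_\Gamma\geq0,
$$
and we number the ideals so that $r_n=p$. For $g\in\cS(\J)$ and $h\in I$, the classes $\bar g_i$ and $\bar f^c_i$ are taken in $R_{r_i}$, and $\bar h$ is taken in $R_q$. Thus $\bar f_i^c=\bar g_i$ when $r_i<p$.

The two notions that govern equality depend only on these classes.

\begin{defn}\label{weak}
Let $g\in\cS(\J)$ and $h\in I$.
\begin{enumerate}
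\item[(a)] The pair $(h;g)$ is {\it weakly linked} if there are a compact face $\Delta$ of $\Gamma_+$ and a point $\xi\in(\C^*)^n$ such that $h_{q,\Delta}(\xi)\neq0$ and $(g_i)_{r_i,\Delta}(\xi)=0$ for all $i$ with $r_i<p$.
\item[(b)] If $\langle\bar g_1,\dots,\bar g_n,\bar h\rangle$ has finite colength in $R$, then the {\it index} of $(h;g)$ is $\kappa(h;g)=\min_{c\in\C^{n-1}}\kappa_c$, where
$$
\kappa_c=\sup_{N\geq1}\ \dim_\C R/\langle\bar f^c_1,\dots,\bar f^c_{n-1},\ \bar g_n^N,\ \bar h-1\rangle.
$$
Otherwise we put $\kappa(h;g)=\infty$.
\end{enumerate}
\end{defn}

Linkage in the sense of \cite{BE} requires $\bar h$ to be non-zero at all non-trivial common zeros of $n-1$ of the $\bar g_i$. Condition (a) asks for just one point and imposes nothing on the $\bar g_i$ of maximal degree. The index counts, with multiplicities, the common zeros of $\bar g_1,\dots,\bar g_n$ on the hypersurface $\bar h=1$. The next lemma relates it to branches.

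\begin{lem}\label{index}
Let $g\in\cS(\J)$, $h\in I$, $c\in\C^{n-1}$ and $a\in\C^*$. Put $f=f^c$ and $H=g_n^q+ah^p\in\B_{pq}$. Suppose that $\bar f_1,\dots,\bar f_{n-1},\bar H$ is a system of parameters of $R$. Let $E$ be the set of branches $\gamma$ of $f=0$ with $v_\gamma(g)>\frac pq v_\gamma(h)$. Then
$$
\delta=\sum_{\gamma\in E}n_\gamma\Big(v_\gamma(g)-\frac pq\,v_\gamma(h)\Big),\qquad
\kappa_c=\sum_{\gamma\in E}n_\gamma v_\gamma(h).
$$
\end{lem}

\begin{proof}
By (F1), the number $e=e(f,H)$ equals $q(\sigma(\J)-\delta)$. By (F2), $R$ is free over $\C[\bar f,\bar H]$. Choose $b_j\in\B_{\beta_j}$ whose classes form a homogeneous basis, and give the variables $y_1,\dots,y_{n-1},z$ the weights $r_1,\dots,r_{n-1},pq$.

By successive approximation, each element of $\B_d$ can be written as $\sum_jA_j(f,H)b_j$, where $A_j\in\C[[y,z]]$ has weighted order at least $d-\beta_j$. Taking terms of lowest degree shows that there is no relation among the $b_j$. So they form a basis of $\C[[x]]$ over $\C[[f,H]]$.

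Write $g_nb_i=\sum_jA_{ij}(f,H)b_j$. Then $A_{ij}$ has weighted order at least $p+\beta_i-\beta_j$, and the parts of exactly these degrees form the matrix of multiplication by $\bar g_n$. Put
$$
Q(z,Y)=\det\big(Y\cdot\mathrm{Id}-(A_{ij}(0,z))\big).
$$
It follows that $z^{-e/q}Q(z,z^{1/q}Y)$ involves no negative power of $z$, and that its value at $z=0$ is the characteristic polynomial of $\bar g_n$ acting on $R/\langle\bar f,\bar H-1\rangle$. Hence all Puiseux roots $Y(z)$ of $Q$ have order at least $1/q$. The number of roots of order greater than $1/q$ is the multiplicity of the eigenvalue $0$, namely
$$
\dim_\C D/(\bar H-1)D,\qquad\text{where } D=R/\langle\bar f,\bar g_n^N\rangle\text{ and }N\gg0.
$$

On the other hand, $Q$ is the restriction to the $z$-axis of the characteristic polynomial of $g_n$ with respect to $(f,H)$. So each branch $\gamma$ gives $n_\gamma v_\gamma(H)$ roots of order $v_\gamma(g_n)/v_\gamma(H)$. We deduce that $v_\gamma(H)\leq qv_\gamma(g_n)$, and therefore $v_\gamma(H)=\min\{qv_\gamma(g),pv_\gamma(h)\}$ on every branch. Now (\ref{count}) gives the first formula. Counting the roots of order greater than $1/q$ gives
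\begin{equation}\label{roots}
\dim_\C D/(\bar H-1)D=p\sum_{\gamma\in E}n_\gamma v_\gamma(h).
\end{equation}

Let $b\in D$ be homogeneous of degree $d\geq1$, with $D/bD$ of finite length. Then $D$ is a finitely generated graded module over a polynomial ring in one variable acting as $b$. The dimension of $D/(b-1)D$ is the rank of this module, which equals
$$
d\cdot\lim_{l\to\infty}\frac1l\sum_{j\leq l}\dim_\C D_j.
$$
Since $\bar g_n$ is nilpotent in $D$, this applies both to $\bar H$, of degree $pq$, and to $\bar h$, of degree $q$. So the left side of (\ref{roots}) is $p\dim_\C D/(\bar h-1)D$, and the second formula follows.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $\J=(J_1,\dots,J_n)$ be any family of proper ideals of $\O_n$ with $\sigma(\J)<\infty$, and let $I$ be a proper non-zero ideal. Let $r_i,p,q,\delta$ be as above and let $\mathbf B=(\B_{r_1},\dots,\B_{r_n})$. Then
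\begin{equation}\label{central}
\LL_I(\J)\leq\LL_I(\mathbf B)+\frac{\sigma(\J)-\sigma(\mathbf B)}{\ord(I)}\leq\frac pq+\frac\delta{\ord(I)}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $\delta=0$, then $\LL_I(\J)=p/q$ if and only if $(h;g)$ is weakly linked for some $g\in\cS(\J)$ and $h\in I$.
\item[(b)] If $\delta>0$, then $\LL_I(\J)=p/q+\delta/\ord(I)$ if and only if $\kappa(h;g)=\ord(I)$ for some $g\in\cS(\J)$ and $h\in I$. In addition, every pair of finite index satisfies $\kappa(h;g)\geq\ord(I)$ and
\begin{equation}\label{lower}
\LL_I(\J)\geq\frac pq+\frac\delta{\kappa(h;g)}.
\end{equation}
\end{enumerate}
In both cases, if equality holds, then the condition is satisfied by every sufficiently general $g$, together with some member $h$ of any given generating system of $I$.
\end{thm}

\begin{proof}
We have $J_i^q+I^p\subseteq\B_{qr_i}$ for all $i$. Hence $\sigma(\J^q+I^p)\geq q^n(\sigma(\J)-\delta)$, by (F1). Proposition \ref{key} with $(r,s)=(p,q)$ then gives
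\begin{equation}\label{outer}
\LL_I(\J)\leq\frac pq+\frac\delta{\ord(I)}.
\end{equation}
Applied to $\mathbf B$, this is the second inequality of (\ref{central}). The first one is Corollary \ref{compare}.

We shall prove the necessity of the conditions in (a) and (b) for every pair with $\LL_h(g)=\LL_I(\J)$. By Theorem \ref{valuative}(c), this also gives the last assertion.

\smallskip
{\it Proof of} (a). Let $g\in\cS(\J)$ and $\K=(\B_{Mr_1},\dots,\B_{Mr_n})$. Since $\delta=0$, (F1) shows that $g^M\in\cS(\K)$ and that $\K$ has defect zero. So $\LL_I(\K)\leq Mp/q$, by (\ref{outer}).

Let $\gamma$ be an arc with components $\xi_jt^{w_j}+\cdots$, where $\xi\in(\C^*)^n$. Let $M\rho$ be the minimum of $\langle w,\cdot\rangle$ on $\Gamma_+$, and let $\Delta$ be the compact face where it is attained. Then
\begin{equation}\label{expansion}
b\circ\gamma=b_{d,\Delta}(\xi)\,t^{d\rho}+\text{terms of higher order},\qquad\text{for all }b\in\B_d.
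\end{equation}
Also $v_\gamma(\B_{Mr_i})=Mr_i\rho$, because $r_i\Gamma_+$ has integral vertices.

Suppose that $(h;g)$ is weakly linked by means of $\Delta$ and $\xi$. Choose $w\in\Z^n_{\geq1}$ supporting $\Delta$, and put $\gamma(t)=(\xi_jt^{w_j})_j$. By (\ref{expansion}), $v_\gamma(I)=q\rho$, and $v_\gamma(g_i^M)>v_\gamma(\B_{Mr_i})$ whenever $r_i<p$. As $\theta_\gamma(g^M,\K)$ is finite, it must equal $Mp\rho$. Hence $\LL_I(\K)=Mp/q$, and $\gamma$ attains the supremum (\ref{sup}) for $g^M$ and $\K$. Theorem \ref{valuative}(b) gives $\LL_I(g^M)=Mp/q$. Therefore $\LL_I(\J)\geq\LL_I(g)=p/q$.

Conversely, suppose that $\LL_h(g)=p/q$. By Lemma \ref{ploski}, this exponent is computed by an arc $\gamma$ lying in no coordinate hyperplane. Lemma \ref{criterion}, applied to $g^M$ and $\K$, gives $v_\gamma(g_i)=r_i\rho$ for some $i$. Thus $v_\gamma(g)\leq p\rho$, while $v_\gamma(h)\geq q\rho$. Since the quotient is $p/q$, both are equalities. By (\ref{expansion}), the pair $(h;g)$ is weakly linked.

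\smallskip
{\it Proof of} (b). Suppose that $\kappa(h;g)=\kappa_c<\infty$, and put $f=f^c$. The grading makes $\operatorname{Spec}R$ a cone with a $\C^*$-action. We claim that the zero set $V$ of $\bar f$ has dimension $1$.

Otherwise, $\bar g_n$ vanishes at some point $x$, different from the vertex, of a component of $V$ of dimension at least $2$. All the $\bar g_i$ vanish at $x$, so $\bar h(x)\neq0$. After rescaling we may assume that $\bar h(x)=1$. Then $V\cap\{\bar h=1\}$ has positive dimension at $x$, and $\bar g_n^N$ lies in the $N$-th power of the maximal ideal of $x$. This gives $\kappa_c=\infty$, a contradiction.

Thus $V$ consists of the vertex and finitely many orbits. On each of these orbits $\bar g_n$ or $\bar h$ is non-zero. So the hypothesis of Lemma \ref{index} holds for general $a$. Since $\delta>0$, the set $E$ is non-empty, and
$$
\delta=\sum_{\gamma\in E}n_\gamma v_\gamma(h)\Big(\frac{v_\gamma(g)}{v_\gamma(h)}-\frac pq\Big)\leq\kappa_c\Big(\LL_I(\J)-\frac pq\Big).
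$$
This is (\ref{lower}). The lemma also gives $\kappa_c\geq\ord(I)$. If $\kappa_c=\ord(I)$, then (\ref{lower}) shows that (\ref{outer}) is an equality.

Conversely, suppose that $\LL_h(g)=p/q+\delta/\ord(I)$. Take general $c$ and $a$, and define $f$, $H$ and $E$ as in Lemma \ref{index}. By (\ref{count}) and (F1),
$$
\sum_{\gamma\in E}n_\gamma\Big(v_\gamma(g)-\frac pq\,v_\gamma(h)\Big)=\sigma(\J)-\frac{e(f,H)}q\leq\delta.
$$
Some branch $\gamma_0$ computes $\LL_h(g)$. It contributes $n_{\gamma_0}v_{\gamma_0}(h)\,\delta/\ord(I)\geq\delta$ to this sum of positive terms. Hence
$$
E=\{\gamma_0\},\qquad n_{\gamma_0}v_{\gamma_0}(h)=\ord(I),\qquad e(f,H)=q(\sigma(\J)-\delta).
$$
By (F1), the last equality says that $\bar f,\bar H$ is a system of parameters. So $\langle\bar g,\bar h\rangle$ has finite colength, and Lemma \ref{index} gives $\kappa_c=\ord(I)$. As the index is at least $\ord(I)$, we conclude that $\kappa(h;g)=\ord(I)$.
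\end{proof}

\begin{rem}
For no $\Gamma_+$ and no $I$ can the coefficient $1/\ord(I)$ in (\ref{outer}) be lowered. Choose linear coordinates $l_1,\dots,l_n$ such that $I$ has order $\ord(I)$ on the line $l_1=\cdots=l_{n-1}=0$. Let $g=(l_1,\dots,l_{n-1},l_1+l_n^N)$ and $J_i=\langle g_i\rangle$. For large $N$, the numbers $r_i=\nu_\Gamma(g_i)$ do not depend on $N$. Then $N-\delta$ is constant, whereas $\LL_I(g)\geq N/\ord(I)$.
\end{rem}

\begin{ex}
Let $\Gamma_+$ be the Newton polyhedron of $\langle x^4,xy,y^5\rangle$ and let $I=m$. Here $M=20$, $\phi(k)=\min\{5k_1+15k_2,\,16k_1+4k_2\}$, $e_\Gamma=9/400$ and $q=4$.

The family $\J=(\langle xy,y^5\rangle,\langle x^2y^2,x^8\rangle)$ has degrees $(20,40)$ and defect zero, and it is not linked \cite[Example 3.13]{BE}. A general combination of $xy$ and $y^5$ vanishes somewhere on $(\C^*)^2$. So $(y;g)$ is weakly linked by means of the edge joining $(1,1)$ and $(0,5)$. Theorem \ref{main}(a) gives $\LL_0(\J)=10$, the value obtained in \cite{BE} by other means.

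Now let $g=(xy+x^4+b_1,\ x^a+b_2)$ be any finite map with $a\geq5$, $b_1\in\B_{21}$ and $b_2\in\B_{5a+1}$. Its degrees are $(20,5a)$. We have $R=\C[X,Y,U]/\langle XY\rangle$, where $X,Y,U$ are the initial forms of $x,y,xy$. The classes $\bar g_1=U+X^4$ and $\bar g_2=X^a$ vanish on the $Y$-axis, so $g$ is degenerate. Moreover $\kappa(y;g)=1$. By Theorem \ref{main}(b), whatever $b_1$ and $b_2$ are,
$$
\LL_0(g)=\frac{5a}4+e(g)-\frac{9a}4=e(g)-a.
$$
\end{ex}

\section{Families of monomial ideals}\label{monomial}

For $w\in\Z^n_{\geq1}$ we denote by $d_w$ the weighted order of a germ or an ideal, and by $\ini_w(h)$ the initial form of $h$. Let $\K=(K_1,\dots,K_n)$ be a family of proper monomial ideals with $\sigma(\K)<\infty$. Let $\Delta_i(w)$ be the face of the Newton polyhedron $\Gamma_+(K_i)$ supported by $w$. For $g_i\in K_i$, let $g_i^w$ be the sum of the terms of $g_i$ with exponent in $\Delta_i(w)$. We put $p(w)=\max_i d_w(K_i)$ and
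$$
V_i(w)=\begin{cases}
\text{the linear span of }\Delta_i(w),&\text{if }d_w(K_i)=p(w),\\
\text{the linear span of }\Delta_i(w)-\Delta_i(w),&\text{if }d_w(K_i)<p(w).
\end{cases}
$$

\begin{defn}
The vector $w$ is {\it critical} for $\K$ if there is a basis $\eta_1,\dots,\eta_n$ of $\R^n$ with $\eta_i\in V_i(w)$ for all $i$.
\end{defn}

By multilinearity of the determinant, $\eta_i$ can be taken to be a vertex of $\Delta_i(w)$ in the first case, and a difference of two vertices in the second. Then $w/p(w)$ is determined by its scalar products with the $\eta_i$, which are $1$ or $0$. So there are finitely many primitive critical vectors, and they are found by solving linear systems. This notion is analogous to that of the mixed cells used in solving sparse polynomial systems \cite{Bern,HS}.

\begin{thm}\label{formula}
For every proper non-zero ideal $I$ of $\O_n$, monomial or not,
$$
\LL_I(\K)=\max\Big\{\frac{p(w)}{d_w(I)}:\ w\text{ is critical for }\K\Big\}.
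$$
\end{thm}

\begin{proof}
We form general elements of $K_i$ from its minimal monomial generators. Their exponents include the vertices of $\Gamma_+(K_i)$.

Let $w$ be critical and put $S=\{i:d_w(K_i)<p(w)\}$. For $i\in S$, choose vertices $k_i,k_i'$ of $\Delta_i(w)$ such that the vectors $\eta_i=k_i-k_i'$ are linearly independent. Choose $h\in I$ with $d_w(h)=d_w(I)$, and $\xi_0\in(\C^*)^n$ with $\ini_w(h)(\xi_0)\neq0$.

The binomials $x^{k_i}-\xi_0^{\eta_i}x^{k_i'}$, $i\in S$, vanish at $\xi_0$ and have independent differentials there. Sufficiently general coefficients are dense. So the implicit function theorem provides $g\in\cS(\K)$ and $\xi\in(\C^*)^n$ near $\xi_0$ such that $g_i^w(\xi)=0$ for all $i\in S$ and $\ini_w(h)(\xi)\neq0$. The arc $\gamma(t)=(\xi_jt^{w_j})_j$ satisfies $\theta_\gamma(g,\K)\geq p(w)$ and $v_\gamma(I)=d_w(I)$. By (\ref{sup}), $\LL_I(\K)\geq p(w)/d_w(I)$.

For the opposite inequality, given $w$ and $c\in\C^n$, consider the system
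\begin{equation}\label{system}
g_i^w(\xi)=c_i\ \text{ if }d_w(K_i)=p(w),\qquad g_i^w(\xi)=0\ \text{ if }d_w(K_i)<p(w).
\end{equation}
Only finitely many systems arise as $w$ varies. For fixed $\xi\in(\C^*)^n$, each of them consists of $n$ independent linear equations in $c$ and the coefficients of $g$. By generic smoothness, for $(g,c)$ in a non-empty Zariski-open set, the Jacobian determinant of each system is non-zero at all of its solutions in $(\C^*)^n$.

Choose such a pair with $g$ sufficiently general, and then with $c\in(\C^*)^n$ general. By Theorem \ref{valuative} and Lemma \ref{ploski}, there is an arc $\gamma$ with components $\xi_jt^{w_j}+\cdots$, $\xi\in(\C^*)^n$, such that, after a change of parameter,
$$
g(\gamma(t))=t^Nc\qquad\text{and}\qquad\LL_I(\K)=N/v_\gamma(I).
$$
We have $d_w(K_i)=v_\gamma(K_i)\leq N$ for all $i$, with equality for some $i$ by Lemma \ref{criterion}. So $N=p(w)$, and $\xi$ solves (\ref{system}).

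Write $g_i^w=\sum_ka_{ik}x^k$. The logarithmic gradients $\sum_ka_{ik}\xi^k\,k$, $i=1,\dots,n$, are linearly independent. The $i$-th one lies in $V_i(w)\otimes\C$, because $\sum_ka_{ik}\xi^k=0$ when $d_w(K_i)<p(w)$. By multilinearity of the determinant, $w$ is critical. Finally, $\LL_I(\K)=p(w)/v_\gamma(I)\leq p(w)/d_w(I)$.
\end{proof}

\begin{cor}\label{polyhedra}
Let $\J$ be any family of proper ideals with $\sigma(\J)<\infty$. Let $K_i$ be generated by the monomials with exponent in $\Gamma_+(J_i)$, and let $\Lambda$ be the maximum in Theorem \ref{formula}. Then
\begin{equation}\label{best}
\LL_I(\J)\leq\Lambda+\frac{\sigma(\J)-\sigma(\K)}{\ord(I)},
\end{equation}
and the right side is at most $p/q+\delta/\ord(I)$ for every Newton filtration.

If $\sigma(\J)=\sigma(\K)$, then $\LL_I(\J)=\Lambda$ if and only if there are $g\in\cS(\J)$, $h\in I$, $w\in\Z^n_{\geq1}$ and $\xi\in(\C^*)^n$ such that $d_w(h)=d_w(I)$, $\ini_w(h)(\xi)\neq0$ and
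$$
g_i^w(\xi)=0\quad\text{for all $i$ with }d_w(J_i)<\Lambda\,d_w(I).
$$
\end{cor}

\begin{proof}
Inequality (\ref{best}) is Corollary \ref{compare}. The next assertion is (\ref{outer}) applied to $\K$, since $K_i\subseteq\B_{r_i}$.

Assume that $\sigma(\J)=\sigma(\K)$, so that $\cS(\J)\subseteq\cS(\K)$. Given $g,h,w,\xi$ as in the statement, the arc $(\xi_jt^{w_j})_j$ attains the supremum (\ref{sup}) for $g$ and $\K$. Hence $\LL_I(\J)\geq\LL_I(g)=\Lambda$.

Conversely, if $\LL_I(\J)=\Lambda$, then there are $g\in\cS(\J)$ and an arc $\gamma$ with components $\xi_jt^{w_j}+\cdots$, $\xi\in(\C^*)^n$, such that $v_\gamma(g)=\Lambda v_\gamma(I)$. Let $I'$ be a monomial ideal with the same Newton polyhedron as $I$. Theorem \ref{formula} gives $\LL_{I'}(\K)=\Lambda$, so $v_\gamma(g)\leq\Lambda v_\gamma(I')=\Lambda d_w(I)$. Therefore $v_\gamma(I)=d_w(I)$, and $v_\gamma(g_i)\geq\Lambda d_w(I)$ for all $i$. These relations give the required conditions for any $h\in I$ with $v_\gamma(h)=v_\gamma(I)$.
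\end{proof}

\begin{ex}
Let $\K=(\langle z^k,xy\rangle,\langle x^a\rangle,\langle y^b\rangle)$, with $a,b\geq3$ and $k\geq1$. A critical vector must satisfy $aw_1=bw_2=p(w)$, since otherwise $V_2(w)$ or $V_3(w)$ is zero. Then $d_w(K_1)\leq w_1+w_2<p(w)$, which forces $kw_3=w_1+w_2$. Hence
$$
\LL_0(\K)=\max\Big\{a,\ b,\ \frac{kab}{a+b}\Big\}.
$$
\end{ex}

The condition in the second part of Corollary \ref{polyhedra} is not automatic.

\begin{ex}\label{counter}
Let $K_1=K_2=\langle x,y,z^2\rangle$ and $K_3=\langle x^2\rangle$. Consider
$$
g=(x+y+z^2,\ x+y-z^2,\ x^2),\qquad g'=(x+y+z^2,\ 2x+y-z^2,\ x^2).
$$
Their components generate the ideals $\langle x+y,z^2,x^2\rangle$ and $\langle x-2z^2,y+3z^2,z^4\rangle$, respectively. So $e(g)=e(g')=4$, while
$$
\LL_0(g)=2,\qquad\LL_0(g')=4.
$$
Both maps are non-degenerate for the weights $(2,2,1)$, and $\sigma(\K)=4$ by (F1). Moreover $\Gamma_+(g_i)=\Gamma_+(g_i')=\Gamma_+(K_i)$ for all $i$.

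Thus Newton polyhedra do not determine the exponent of a non-degenerate family. In particular, the statement recalled from \cite{B2009} in \cite[Theorem 2.5]{BE}, that $\LL_0(g)=\LL_0(\K)$ for all $g\in\cS(\K)$ with $\Gamma_+(g_i)=\Gamma_+(K_i)$, needs an additional hypothesis. Corollary \ref{polyhedra} gives the exact one.
\end{ex}

\section{Applications to gradient maps and deformations}\label{applications}

Let $w\in\Z^n_{\geq1}$ be primitive and put $w_0=\min_iw_i$. The weighted order $d_w$ is the Newton filtration of a polyhedron with one compact facet, and in this case $e_\Gamma=1/(w_1\cdots w_n)$. The bound $\LL_0(\nabla f)\leq(d-w_0)/w_0$ for semi-weighted homogeneous functions extends to all isolated singularities as follows.

\begin{cor}
Let $f\in m^2$ have an isolated singularity with Milnor number $\mu(f)$, and suppose that $d=d_w(f)>\max_iw_i$. Then
$$
\LL_0(\nabla f)\leq\frac{d-w_0}{w_0}+\mu(f)-\prod_{i=1}^n\Big(\frac d{w_i}-1\Big).
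$$
For $w=(1,\dots,1)$, equality holds if and only if the hypersurface of $\mathbb P^{n-1}$ defined by the initial form of $f$ is smooth, or has a single singular point which is a node.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $J_i=\langle\partial f/\partial x_i\rangle$, $r_i=d-w_i$ and $I=m$.

Let $w=(1,\dots,1)$, so that $R=\C[x]$. Let $Z\subseteq\mathbb P^{n-1}$ be the scheme defined by the partial derivatives of the initial form. By (F1), $Z$ is empty exactly when $\delta=0$. In this case weak linkage is automatic, because the $r_i$ coincide.

Suppose that $Z\neq\emptyset$. If some pair has index $1$, then $Z$ lies in the chart $\bar h=1$ and has length $1$. Conversely, suppose that $Z$ is a reduced point. For general $c$, the forms $\bar f^c_i$ generate its ideal locally, so any linear form $h$ not vanishing at $Z$ gives index $1$. Finally, by Euler's formula, the length of $Z$ is the sum of the Tjurina numbers of the hypersurface.
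\end{proof}

Corollary \ref{compare} has a counterpart for deformations. Let $G(u,x)=G_u(x)$ be any analytic deformation of a finite germ $g=G_0:(\C^n,0)\to(\C^n,0)$. We do not require $G_u(0)=0$. Let $Z_u$ be the set of zeros of $G_u$ in a fixed small ball around $0$. For $x\in Z_u$, let $e_x(G_u)$ and $\LL_x(G_u)$ denote the multiplicity of the germ of $G_u$ at $x$ and its exponent with respect to the maximal ideal of $x$.

\begin{thm}\label{subadditive}
For all $u$ near $0$ we have
$$
\LL_0(g)\leq\sum_{x\in Z_u}\LL_x(G_u).
$$
Consequently, $e(g)-\LL_0(g)\geq e_x(G_u)-\LL_x(G_u)$ for every $x\in Z_u$. In particular, $\mu(f)-\LL_0(\nabla f)$ is upper semicontinuous in families of isolated singularities.
\end{thm}

\begin{proof}
Put $e=e(g)$ and choose a coordinate function $h$ with $\LL_h(g)=\LL_0(g)$. Let
$$
P(u,y,T)=\sum_\alpha P_\alpha(u,T)\,y^\alpha
$$
be the characteristic polynomial of $h$ with respect to $(u,x)\mapsto(u,G(u,x))$. By Lemma \ref{ploski}, there are $j$ and $\alpha$ such that $j/|\alpha|=\LL_0(g)$ and $T^{e-j}$ occurs in $P_\alpha(0,T)$. By Rouch\'e's theorem, there is a disc around $0$ in which $P_\alpha(u,\cdot)$ has at most $e-j$ zeros, counted with multiplicity, for all small $u$. For small $u$ this disc also contains $h(Z_u)$.

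Fix such a $u$. Near $y=0$ we have
$$
P(u,y,T)=\prod_{x\in Z_u}Q_x\big(y,T-h(x)\big),
$$
where $Q_x$ is the characteristic polynomial of $h-h(x)$ with respect to the germ of $G_u$ at $x$. By Lemma \ref{ploski}, each monomial $y^\beta T^k$ of $Q_x(y,T)$ with $|\beta|\leq|\alpha|$ satisfies $k\geq e_x(G_u)-|\alpha|\LL_x(G_u)$. So $P_\alpha(u,T)$ is divisible by $\prod_x(T-h(x))^{k_x}$ for some non-negative integers $k_x\geq e_x(G_u)-|\alpha|\LL_x(G_u)$. Since $\sum_xe_x(G_u)=e$, we obtain
$$
e-|\alpha|\sum_{x\in Z_u}\LL_x(G_u)\leq e-j.
$$
This is the first assertion. The second follows because $\LL_x(G_u)\leq e_x(G_u)$ at every zero, again by Lemma \ref{ploski}.
\end{proof}

When $Z_u$ is a single point, Theorem \ref{subadditive} is the lower semicontinuity of the {\L}ojasiewicz exponent in deformations of constant multiplicity, proved by Teissier \cite{Teissier} for gradients and by P{\l}oski \cite{P2011} in general.

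\end{document}
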